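\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Utility-Maximizing Rate Scheduling over General Convex Capacity Regions:
Bessel Limits and a Criterion for Asymptotic Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $J$ queues that share a convex capacity region driven by a slowly
switching Markov chain. W.~Dai proved that a utility-maximizing scheduler is
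asymptotically optimal in heavy traffic, with a reflecting diffusion with regime
switching (RDRS) as its workload limit, when the nominal load has equal
coordinates and lies inside a flat sum-rate facet. We remove both restrictions.
The limit becomes a Bessel process with regime switching, whose dimension is set
by the shape of the boundary, and it can jump when the environment does. For
utilities with negative second derivatives, we identify the dimension at almost
every nominal load of every convex region. We then characterize optimality with no
smoothness assumption on the region. Some policy attains the RDRS lower bound if and
only if the outer normal at the nominal load is unique, and we give such a policy
explicitly. In a constant environment, the above utilities attain the bound if and
only if the boundary has zero curvature at the nominal load. In a random
environment, provided the fluid transitions between states have unique outcomes,
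the one further condition is that these transitions lose no capacity. On a $J$-user
MIMO broadcast channel with orthogonal users of equal gain, MaxWeight has Bessel
dimension $(J+1)/2$, whereas the optimal dimension is $1$.
\end{abstract}

\section{Introduction}

The rates that cooperating base stations can offer to $J$ users form a convex set,
which changes with the fading state of the channel. A standard scheduler chooses at
each instant the rate vector that maximizes a utility weighted by the queue lengths.
W.~Dai \cite[Theorem 3.1]{dai} analyzed this scheduler in heavy traffic when the
fading is a Markov chain that moves on the diffusion time scale. He showed that the
workload converges to a reflecting diffusion with regime switching (RDRS) and that
no other policy does better.

That theorem has two restrictions. The nominal load must have equal coordinates in
every fading state. It must also lie on a flat sum-rate facet, and the proof
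\cite[Lemma 5.3]{dai} needs all small reallocations of rate to stay on this facet.
But multi-input multi-output (MIMO) capacity regions have curved boundaries, and the
sum-rate facet can be a single point. The theory for polyhedra suggests that the
theorem should hold whenever the outer normal at the nominal load is unique. We
show that this is false and determine what holds in its place.

Here is the reason, informally. Suppose the queues have size $r$ and the load is
within $1/r$ of a curved boundary. The imbalance between the queues is then of
order $\sqrt r$, so the scheduler moves the rate vector by about $r^{-1/2}$ along
the boundary. By curvature this wastes capacity at a rate of order $1/r$, as large
as the whole heavy-traffic slack. In the limit, the complementarity relation
$\hat W\,d\hat Y=0$ between workload and unused capacity becomes
\[
\hat W\,d\hat Y=b\,dt,
\]
which defines a Bessel process. Theorem~\ref{t:limit} proves this and identifies
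$b$. Theorem~\ref{t:opt} decides, for arbitrary convex regions, when the RDRS bound
can be attained and when utility maximization attains it. As in \cite{dai}, the
interarrival times and packet lengths need only two moments.

\medskip\noindent{\bf Literature Review}

For polyhedral regions with a unique normal at the nominal load, reflected Brownian
limits and workload optimality are known for MaxWeight \cite{sto}, the generalized
$c\mu$-rule \cite{ms}, maximum pressure policies \cite{dl} and utility
maximization \cite{yy}. Ye and Yao \cite{yy} introduced the dual cost that is used
in \cite{dai} and here. Steady-state versions appear in \cite{es}, and in \cite{hm}
without uniqueness of the normal. Singh and Stolyar \cite{ss} study the queue
imbalance, which in the polyhedral case stays of order one. The recent results on
response-time optimality \cite{xsrg} and on finite-time peaks \cite{ltx} also
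concern polytopes. Markov modulation of a single server is treated in \cite{bgl},
and large deviations of MaxWeight on general convex regions in \cite{sub}.

A Bessel limit was found by Coffman, Puhalskii and Reiman \cite{cpr} for polling
systems, where capacity is lost to switchover times. Our model has no switchover
times, and we know of no earlier result in which curvature produces such a limit.

The present study differs from \cite{dai,sto,yy} in three respects. First, the
boundary may be curved, and the nominal load and its normal may vary freely with the
environment. Second, the conditions for optimality are necessary as well as
sufficient. Third, state space collapse no longer determines the limit, so the
fluctuations around the collapsed state have to be averaged.

Several tools are borrowed. The collapse argument is that of Bramson \cite{bra}.
Correcting test functions by residual times is familiar from \cite{bdm}, and
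averaging through occupation measures from Kurtz \cite{kur}. Our optimal policy
steers the queues with a vanishing drift, an idea that Berry and Gallager \cite{bg}
used for the power--delay tradeoff.

Section~\ref{s:model} describes the model and Section~\ref{s:main} states the
theorems. Section~\ref{s:app} gives ways to check their hypotheses and applies them
to wireless channels. Sections~\ref{s:p1}--\ref{s:p3} contain the proofs.

\section{Processor-Sharing Queues with Convex Capacity Regions}\label{s:model}

\subsection{Primitive Data}

Let $J\ge2$. The environment $\alpha$ is a stationary irreducible Markov chain on a
finite set, possibly a single point, with generator $(g_{il})$ and jump times
$\tau_1<\tau_2<\cdots$. Put $\tau_0=0$. We call $i\to l$ a \emph{transition} if
$i\ne l$ and $g_{il}>0$. The systems are indexed by $r=1,2,\dots$, and in system $r$
the environment at time $r^2t$ is $\alpha(t)$.

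In state $i$ the capacity region $\cR(i)\subset\R_+^J$ is compact and convex, and
it contains every $c'$ with $0\le c'\le c$ whenever it contains $c$. The
\emph{nominal load} is a boundary point $\rho(i)>0$ with an outer normal $n(i)>0$.
Thus $n(i)\cdot c\le n(i)\cdot\rho(i)$ for all $c\in\cR(i)$.

The packet lengths at queue $j$ are positive and i.i.d., with mean $1/\mu_j$,
squared coefficient of variation $\beta_j^2$ and renewal counting process $S_j$. The
arrival process $A_j^r$ restarts as a renewal process at each time $r^2\tau_k$. In
state $i$ its interarrival times are $1/\lambda_j^r(i)$ times positive i.i.d.\
variables of mean one and variance $a_j^2(i)$, whose law does not depend on $r$. All
these sequences and $\alpha$ are independent, and $0<a_j^2(i)+\beta_j^2<\infty$.

The system starts empty and serves the packet at the head of each queue. A
\emph{feasible policy} chooses a rate vector in the current region and gives rate
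zero to empty queues. The queue lengths are $Q_j^r=A_j^r-S_j(T_j^r)$, where $T_j^r$
is the integral of the rate given to queue $j$. We omit $i$ when the state is fixed.

\subsection{The Scheduling Policy and Its Dual Cost}

Fix $p>0$. Let $\Psi_1,\dots,\Psi_J$ be concave $C^2$ functions on $(0,\infty)$ with
$\Psi_j'>0$, and put $\Psi_j(0)=\Psi_j(0+)\ge-\infty$. They may depend on $i$. When
the queue vector is $q$, the \emph{utility-maximizing policy} sets $x_j=q_j/\mu_j$
and uses a rate vector
\begin{equation}\label{e:policy}
\Lambda(q,i)\in\cA(x)=\mathop{\rm arg\,max}_{c\in\cR(i)}\sum_{j:\,x_j>0}x_j^p\,\Psi_j(c_j)
\end{equation}
that gives rate zero to empty queues. With $p=1$, linear $\Psi_j$ give MaxWeight and
$\Psi_j=\log$ gives proportional fairness.

Define $\xi=\xi(i)>0$ by requiring that $n\cdot\xi=1$ and that
$\xi_j^p\Psi_j'(\rho_j)/n_j$ does not depend on $j$. Then $\rho\in\cA(\xi)$. The dual
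cost $\sum_j\Psi_j'(\rho_j)x_j^{p+1}/(p+1)$ of \cite{dai,yy} is a constant multiple
of $V(x)^{p+1}$, where
\[
V(x)=\Big(\sum_jn_j\xi_j\,(x_j/\xi_j)^{p+1}\Big)^{1/(p+1)} .
\]
By Jensen's inequality $V(x)\ge n\cdot x$, with equality exactly on the ray
$\R_+\xi$. So $w\xi$ is the cheapest state with $n\cdot x=w$.

\begin{remark}\label{r:power}
The utilities in \cite{dai} have the form $\Phi_j(q_j)\Psi(c_j)$, with $\Psi$
strictly concave and $\Lambda(aq,i)=\Lambda(q,i)$ for $a>0$. When $\rho$ is inside
a flat sum-rate facet, this forces power weights. Indeed, on the nonempty open cone
of states $q>0$ mapped into the relative interior of the facet,
$\Phi_j(q_j)\Psi'(\Lambda_j(q,i))$ does not depend on $j$. Hence neither does
$\Phi_j(aq_j)/\Phi_j(q_j)$, nor its derivative $q_j\Phi_j'(q_j)/\Phi_j(q_j)$ at
$a=1$. Since the cone is open, these derivatives all equal one constant $p$.
\end{remark}

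\subsection{Local Geometry of the Capacity Region}

Let $\T=\{v:n\cdot v=0\}$. We decompose a state $x$, and measure vectors, by
\[
w=n\cdot x,\qquad z=\Pi x=x-w\xi\in\T,\qquad
\langle v,v'\rangle=\sum_j\frac{n_j}{\xi_j}v_jv_j',\qquad |v|^2=\langle v,v\rangle .
\]
Near $\rho$ the region is $\{\rho+v-a\xi:v\in\T,\ a\ge f(v)\}$, where
\[
f(v)=\min\{a:\rho+v-a\xi\in\cR\}.
\]
The function $f$ is convex and nonnegative, $f(0)=0$, and $f(v)$ is comparable to
$\dist(\rho+v,\cR)$. Put $M(s)=\max_{|v|\le s}f(v)$. We use two conditions.
\begin{itemize}
\item[(P)] The outer normal at $\rho$ is unique up to scale. Equivalently, $M(s)=o(s)$.
\item[(U)] $\cA(\xi)=\{\rho\}$.
\end{itemize}
Condition (P) is complete resource pooling. Condition (U) holds for every region if
the $\Psi_j$ are strictly concave, or if $\Psi_j''(\rho_j)<0$ for all $j$. For linear
$\Psi_j$ it says that $\rho$ is the only maximizer of $n\cdot c$ over $\cR$.

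A state is \emph{flat} if $f$ vanishes near $0$. Let $1<m\le2$, or let $m>1$ be
arbitrary if all $\Psi_j$ are linear. A state is \emph{regular of order $m$} if
$f_0(v)=\lim_{t\downarrow0}t^{-m}f(tv)$ exists and is finite on $\T$, and
\begin{equation}\label{e:F}
F(v)=f_0(v)+1_{\{m=2\}}\,\frac12\sum_jn_jK_jv_j^2,\qquad
K_j=-\frac{\Psi_j''(\rho_j)}{\Psi_j'(\rho_j)},
\end{equation}
is strictly convex. The function $f_0$ need not be quadratic.

\subsection{Performance Processes and Fluid Transitions}

Let $c^r(t)$ be the rate vector at time $r^2t$. The scaled queue vector, workload
and unused capacity are
\[
X_j^r(t)=\frac{Q_j^r(r^2t)}{r\mu_j},\qquad W^r=n(\alpha)\cdot X^r,\qquad
Y^r(t)=r\int_0^tn(\alpha)\cdot(\rho(\alpha)-c^r)\,ds .
\]
Put $Z^r=X^r-W^r\xi(\alpha)$. Under any feasible policy,
\begin{gather}
X^r(t)=N^r(t)-r\int_0^t(c^r-\rho(\alpha))\,ds,\label{e:dyn}\\
N_j^r(t)=\frac{A_j^r(r^2t)-\mu_jr^2\int_0^t\rho_j(\alpha)\,ds}{r\mu_j}
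-\frac{S_j(T_j^r(r^2t))-\mu_jT_j^r(r^2t)}{r\mu_j}.\notag
\end{gather}
Let $N_0^r$ be obtained from $N^r$ by replacing $T_j^r(r^2t)$ with
$r^2\int_0^t\rho_j(\alpha)\,ds$. It does not depend on the policy.

A \emph{fluid path} of a given state is a Lipschitz function
$x:[0,\infty)\to\R_+^J$ with $\rho-\dot x\in\cA(x)$ almost everywhere. Under (P) it
converges to a multiple of $\xi$ (Lemma~\ref{l:fluid}). For a transition $i\to l$,
consider the limits $\kappa\xi(l)$ of the fluid paths of state $l$ that start at
$\xi(i)$. Let $\kappa_{il}^-$ and $\kappa_{il}^+$ be the infimum and supremum of
these numbers $\kappa$. The transition is \emph{determinate} if they agree, and we
then write $\kappa_{il}$.

\section{Main Theorems: Bessel Limits and Asymptotic Optimality}\label{s:main}

We assume throughout the heavy traffic condition
\[
\theta_j^r(i)=r\big(\lambda_j^r(i)/\mu_j-\rho_j(i)\big)\to\theta_j(i)\in\R .
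\]
Let $\Gamma(i)$ be the diagonal matrix with entries
$\rho_j(i)(a_j^2(i)+\beta_j^2)/\mu_j$. With $B$ a standard $J$-dimensional Brownian
motion independent of $\alpha$, put
\[
N(t)=\int_0^t\theta(\alpha)\,ds+\int_0^t\Gamma(\alpha)^{1/2}\,dB .
\]
Let $\Gamma_\perp$ be the covariance operator of $\Pi\Gamma^{1/2}B(1)$ on
$(\T,\langle\cdot,\cdot\rangle)$. The variance of the workload noise and the total
transverse variance are
\[
\sigma^2=\sum_jn_j^2\Gamma_{jj},\qquad
\sigma_\perp^2=\tr\Gamma_\perp=\sum_j\frac{n_j}{\xi_j}\Gamma_{jj}-\sigma^2 .
\]

In a flat state put $b=0$. In a regular state define, for $\eta\in\T$,
\[
G(\eta)=\mathop{\rm arg\,max}_{v\in\T}\{\langle\eta,v\rangle-F(v)\},\qquad
\cL\phi=\frac p2\tr(\Gamma_\perp\nabla^2\phi)-\langle G,\nabla\phi\rangle .
\]
Exactly one probability measure $\pi$ satisfies $\int\cL\phi\,d\pi=0$ for all
$\phi\in C_c^\infty(\T)$ (Lemma~\ref{l:pi}). Put
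\begin{equation}\label{e:b}
b=\int f_0(G(\eta))\,\pi(d\eta).
\end{equation}
Lemma~\ref{l:b} gives closed forms.

\begin{theorem}\label{t:limit}
Assume {\rm(P)} and {\rm(U)} in every state, use the policy \eqref{e:policy}, and
condition on the path of $\alpha$.

{\bf Part A.} Every subsequence has a further subsequence along which
\[
(N_0^r,X^r)\Rightarrow\big(N,\hat W\xi(\alpha)\big),
\]
uniformly on compact sets that avoid $\tau_1,\tau_2,\dots$. If the vectors $\xi(i)$
are all parallel, the convergence is uniform on all compact sets. The process
$\hat W$ is nonnegative and starts at $0$. On a holding interval
$[\tau_k,\tau_{k+1})$ with state $i$,
\begin{equation}\label{e:limit}
d\hat W=n(i)\cdot dN+d\hat Y,\qquad
0\le\hat W\,d\hat Y\le\frac p2\,\sigma_\perp^2(i)\,dt,
\end{equation}
where $\hat Y$ is continuous and nondecreasing. At a transition $i\to l$,
\begin{equation}\label{e:jump}
\kappa_{il}^-\hat W(\tau_k-)\le\hat W(\tau_k)\le\kappa_{il}^+\hat W(\tau_k-).
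\end{equation}

{\bf Part B.} If state $i$ is flat or regular, then on its holding intervals
\begin{equation}\label{e:bessel}
\hat W\,d\hat Y=b(i)\,dt .
\end{equation}
If every state is flat or regular and every transition is determinate, then
\eqref{e:limit}--\eqref{e:bessel} determine $\hat W$ pathwise from $N$, and the whole
sequence converges.
\end{theorem}

\begin{remark}
By \eqref{e:bessel} and It\^o's formula,
$d\hat W^2=(\sigma^2+2b)\,dt+2\hat W\,n\cdot dN$. Between switches,
$\hat W/\sigma$ is therefore a Bessel process with constant drift and dimension
\[
d(i)=1+2b(i)/\sigma^2(i).
\]
In the setting of \cite{dai}, every state is flat, $n=(1,\dots,1)$, and $\xi(i)$
does not depend on $i$. Then $b=0$ and $\kappa_{il}=1$, and we recover the RDRS.
\end{remark}

For optimality we assume, as in \cite{dai}, that one vector $n$ is an outer normal
in all states. Let $\Phi(h)(t)=\sup_{s\le t}(h(t)-h(s))$ be the reflection map. Put
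$W_*^r=\Phi(n\cdot N_0^r)$. This process does not depend on the policy, and it
converges in distribution to the RDRS $W_*=\Phi(n\cdot N)$. A sequence of feasible
policies is \emph{asymptotically optimal} if $W^r-W_*^r\to0$ in probability,
uniformly on compact sets.

Under (P) we can choose $\delta_r\to0$ such that $r\delta_r\to\infty$ and
$rM(\delta_r)\to0$ in every state. For $C^2$ boundaries, $\delta_r=r^{-2/3}$ works.
The \emph{tracking policy} is the Markov policy
\begin{equation}\label{e:track}
c_j=\big(\rho_j+v_j-M(\delta_r)\xi_j\big)1_{\{x_j>0\}},\qquad
v_j=\delta_r\xi_j\Big(1_{\{z_j>0\}}-\sum_{k:\,z_k>0}n_k\xi_k\Big).
\end{equation}
It is feasible for large $r$, because $v\in\T$ and $|v|\le\delta_r$.

\begin{theorem}\label{t:opt}
Let $n(i)=n$ for all $i$. The regions are otherwise arbitrary.

{\bf Part A.} Under any feasible policies, $(W_*^r-W^r)^+\to0$ in probability,
uniformly on compact sets. Asymptotically optimal policies exist if and only if
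{\rm(P)} holds in every state. In that case the tracking policy is asymptotically
optimal, and it satisfies $X^r(t)-W_*^r(t)\xi(\alpha(t))\to0$ in probability for each $t$.

{\bf Part B.} Suppose that $\Psi_j''(\rho_j(i))<0$ for all $i,j$ and that the
transitions are determinate. The policy \eqref{e:policy} is asymptotically optimal if
and only if $\kappa_{il}=1$ for every transition and, in every state,
\begin{equation}\label{e:zero}
\dist\big(\rho(i)+v,\cR(i)\big)=o(|v|^2)\qquad\text{as }v\to0\text{ in }\T .
\end{equation}
The necessity of \eqref{e:zero} does not require determinacy.

{\bf Part C.} Suppose that the $\Psi_j$ are linear and {\rm(U)} holds. If the policy
\eqref{e:policy} is asymptotically optimal, then the distance in \eqref{e:zero} is
$o(|v|^m)$ for every $m$.
\end{theorem}

\begin{remark}
Since $V(X^r)\ge W^r$, with equality on the ray, the optimal policies in Parts A and
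B also minimize the dual cost at each time. Any positive vectors with
$n\cdot\xi(i)=1$ can serve as targets in \eqref{e:track}. In a constant environment,
or under the symmetry assumed in \cite{dai}, the conditions on transitions hold
automatically, and \eqref{e:zero} alone is necessary and sufficient in Part B.
\end{remark}

\begin{remark}
We do not identify the limit when (P) fails, or for linear utilities when (U) fails.
We prove determinacy only in the cases of Lemma~\ref{l:det}. All limits are over
finite time intervals, and we make no claim about convergence of stationary laws.
\end{remark}

\section{Applications to Curved Regions and MIMO Channels}\label{s:app}

The three lemmas of this section are proved in Section~\ref{s:p3}.

\subsection{Regularity and the Bessel Dimension}

\begin{lemma}\label{l:reg}
Suppose $\Psi_j''<0$ for all $j$. For every region, the state is regular of order $2$
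at almost every nominal load, with respect to surface measure. If
$\cR=\{c\ge0:h_k(c)\le0\text{ for all }k\}$ for finitely many $C^2$ functions $h_k$
with nonvanishing gradients, it is regular of order $2$ at every nominal load
satisfying {\rm(P)}.
\end{lemma}

\begin{lemma}\label{l:b}
In a regular state, $b>0$ if and only if $f_0\not\equiv0$. If $F=\lambda f_0$ for a
constant $\lambda$, then $b=p\sigma_\perp^2/(2m\lambda)$. If
$f_0(v)=\frac12\langle v,Hv\rangle$ and $F(v)=\frac12\langle v,Av\rangle$ with $H$
and $A$ self-adjoint, then
\[
b=\tfrac12\tr(HS),\qquad\text{where } AS+SA=p\,\Gamma_\perp .
\]
\end{lemma}

For linear utilities $\lambda=1$, so $d=1+p\sigma_\perp^2/(m\sigma^2)$. The dimension
then depends on the order of contact $m$, but not on the size of the curvature.
Letting $m\downarrow1$ shows that the constant in \eqref{e:limit} is sharp.

\begin{example}
Consider a MIMO broadcast channel with power $P$ and $J$ single-antenna users. Let
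their channel vectors in state $i$ be orthogonal, with common squared norm $g(i)$. In
suitable units of rate, the duality formula \cite{gol,wss} gives
\[
\cR(i)=\Big\{c\ge0:\ \sum_j(e^{c_j}-1)\le g(i)P\Big\}.
\]
The load $\rho_j=\bar\rho=\log(1+g(i)P/J)$ has equal coordinates and maximizes the
sum rate, so it is the nominal load of \cite{dai}. But the sum-rate facet is this
single point. With $n=(1,\dots,1)$ and $\Psi_j=\Psi$ we have $\xi_j=1/J$,
$\sigma_\perp^2=(J-1)\sigma^2$, and
\[
f(v)=J\log\Big(\frac1J\sum_je^{v_j}\Big)=\frac12\sum_jv_j^2+O(|v|^3).
\]
Thus $F=(1+K)f_0$ with $K=-\Psi''(\bar\rho)/\Psi'(\bar\rho)$, and
\[
d=1+\frac{p\,(J-1)}{2(1+K)} .
\]
No choice of $p$ and $\Psi$ is asymptotically optimal. MaxWeight has $d=(J+1)/2$. In
a constant environment with $n\cdot\theta<0$, the stationary law of $\hat W$ is gamma
with shape $d$, and its mean is $d$ times that of $W_*$. The tracking policy has
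limit $W_*$.
\end{example}

\subsection{Transitions between Fading States}

\begin{lemma}\label{l:det}
Assume {\rm(P)}. The transition $i\to l$ is determinate in each of these cases:
\begin{itemize}
\item[\rm(a)] $\xi(i)$ and $\xi(l)$ are parallel;
\item[\rm(b)] $p=1$ and the $\Psi_j$ are linear;
\item[\rm(c)] each $\Psi_j''$ is bounded away from zero on bounded intervals, and
either $J=2$ or some fluid path from $\xi(i)$ stays in the open orthant.
\end{itemize}
\end{lemma}

\begin{example}
Unequal nominal rates can destroy optimality even on flat facets. Take $J=2$, $p=1$,
$\Psi_j=\log$, $n=(1,1)$, and two states with
\begin{align*}
\cR(1)&=\{c\ge0:c_1+c_2\le2\},&\rho(1)&=(1.8,\,0.2),\\
\cR(2)&=\{c\ge0:c_1+c_2\le2,\ 2c_1+c_2\le3.5\},&\rho(2)&=(1,\,1).
\end{align*}
Both states are flat, and $\xi(1)=(0.9,0.1)$. In state $2$ the maximizer at $\xi(1)$
is $(1.575,0.35)$, whose sum is less than $2$. The fluid workload therefore increases
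initially. So $\kappa_{12}>1$, and $\hat W$ jumps up at each transition $1\to2$.
\end{example}

\section{Proof of Theorem~\ref{t:limit}}\label{s:p1}

The proof has five parts. Subsection~\ref{ss:pre} describes the allocation near the
ray. Subsection~\ref{ss:fluid} treats the noise and the fluid paths, and proves state
space collapse. Subsection~\ref{ss:key} proves an approximate It\^o formula that is
valid on every spatial scale larger than one packet. Subsection~\ref{ss:avg} uses it
to compute the lost capacity. Subsection~\ref{ss:end} passes to the limit.

\subsection{Preliminary Lemmas on the Allocation}\label{ss:pre}

Fix a state. For $x\ne0$ and $c\in\cA(x)$ put
\begin{gather*}
u=c-\rho,\qquad \ell=-n\cdot u\ge0,\qquad v=\Pi u=u+\ell\xi,\qquad y=pz/w,\\
E(x)=V(x)-w,\qquad \gamma=\nabla V(x),\qquad D=\nabla E(x)\cdot u=\gamma\cdot u+\ell .
\end{gather*}
Here $\ell$ is the rate at which capacity is lost, so $dY^r=r\ell\,dt$. The function
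$E$ is convex and is smooth in the open orthant. Since
$\gamma_j=n_j(x_j/(\xi_jV))^p$, Taylor expansion gives, as $y\to0$,
\begin{equation}\label{e:taylor}
E(x)=\frac{p|z|^2}{2w}\,\big(1+O(|y|)\big),\qquad
\gamma_j=n_j\big(1+y_j/\xi_j+O(|y|^2)\big).
\end{equation}
Define $k_j(s)=s-(\Psi_j(\rho_j+s)-\Psi_j(\rho_j))/\Psi_j'(\rho_j)$. Then $k_j\ge0$
and $k_j(s)=\frac12K_js^2+o(s^2)$.

\begin{lemma}\label{l:alloc}
\begin{itemize}
\item[\rm(a)] The map $\cA$ has nonempty convex values and a closed graph, and
$\cA(ax)=\cA(x)$ for $a>0$.
\item[\rm(b)] If $0<\rho+u'\in\cR$, then
$D-\ell\ge\sum_j\gamma_j(u_j'-k_j(u_j'))$. In particular $D\ge\ell$.
\item[\rm(c)] Under {\rm(U)}, $u\to0$ as $y\to0$, and $\ell=f(v)$ for small $y$.
\item[\rm(d)] If the state is also regular, and $m'=m/(m-1)$, then as $y\to0$,
\[
v=G(y)+o(|y|^{m'-1}),\quad \ell=f_0(G(y))+o(|y|^{m'}),\quad
D=\langle y,G(y)\rangle+o(|y|^{m'}).
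\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Only the closed graph needs an argument. Let $x^k\to x$ and $c^k\to c$ with
$c^k\in\cA(x^k)$, and compare $c^k$ with a fixed $c'>0$ in $\cR$. In the objective at
$c^k$, the terms with $x_j=0$ have upper limit at most $0$, and the other terms
converge. So at $x$ the vector $c$ is at least as good as every positive $c'$. By
approximation along segments to $\rho$, it is at least as good as every $c'\in\cR$.

(b) Up to an additive constant and a positive factor, the objective at $\rho+u'$ is
$\sum_j\gamma_j(u_j'-k_j(u_j'))$. Its value at $u$ is at most $\gamma\cdot u=D-\ell$.

(c) Since $x/w\to\xi$, part (a) and (U) give $u\to0$. The objective is strictly
increasing in the direction $\xi$, so $\ell=f(v)$.

(d) Pointwise convergence of finite convex functions is locally uniform, so
$f=f_0+o(|v|^m)$. By \eqref{e:taylor}, the objective at $u'=v'-f(v')\xi$ is
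\[
\langle y,v'\rangle-F(v')+O(|y|^2|v'|)+o(|v'|^m)\qquad\text{as }(y,v')\to0 .
\]
It is nonnegative at $v'=v$, and $F$ is comparable to $|\cdot|^m$. Hence $v=O(t)$ with
$t=|y|^{1/(m-1)}$. At $v'=tv''$, the objective divided by $t^m$ is
$\langle y/|y|,v''\rangle-F(v'')+o(1)$, locally uniformly in $v''$. Strict convexity
gives $v/t-G(y/|y|)\to0$, which is the first formula. The other two follow from
$\ell=f(v)$ and $D=\langle y,v\rangle+O(|y|^2|v|)$.
\end{proof}

We use the following result from \cite[Chapters 1, 2 and 4]{bkrs}. Let $\cL$ have a
constant positive definite diffusion matrix and a continuous drift, and suppose
$\cL|\eta|^2\to-\infty$ as $|\eta|\to\infty$. Then exactly one probability measure
annihilates $\cL C_c^\infty$, and it has a positive density.

\begin{lemma}\label{l:pi}
In a regular state, $\langle\eta,G(\eta)\rangle=mF(G(\eta))$, and this is comparable
to $|\eta|^{m'}$. The measure $\pi$ exists, is unique and has a positive density. Moreover,
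\begin{equation}\label{e:moment}
\int\langle\eta,G(\eta)\rangle\,\pi(d\eta)=\frac p2\,\sigma_\perp^2 .
\end{equation}
\end{lemma}

\begin{proof}
The map $G$ is continuous and positively homogeneous of degree $m'-1$. It vanishes
only at $0$, because $F(v)=O(|v|^m)$. The function
$t\mapsto t\langle\eta,G\rangle-t^mF(G)$ is maximal at $t=1$, which gives the first
claim. So the quoted result applies.

Let $\psi$ be smooth and concave, equal to the identity on $[0,1]$ and constant on
$[2,\infty)$. The function $\phi=L\psi(|\eta|^2/L)$ differs by a constant from an
element of $C_c^\infty(\T)$, and
\[
\cL\phi=\psi'(|\eta|^2/L)\big(p\sigma_\perp^2-2\langle\eta,G\rangle\big)
+O(1)1_{\{|\eta|^2\ge L\}}.
\]
Integrate against $\pi$ and let $L\to\infty$, using monotone convergence.
\end{proof}

\subsection{Fluid Paths and State Space Collapse}\label{ss:fluid}

For the rest of this section the path of $\alpha$ and a finite horizon are fixed. The
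symbols $o_P$ and $O_P$ are uniform over the times under discussion. A sequence of
processes is $C$-tight if it is tight and all its limits are continuous.

\begin{lemma}\label{l:noise}
We have $N_0^r\Rightarrow N$. Under any feasible policies $N^r$ is $C$-tight, and for
each $L$,
\[
\sup\{|N^r(t)-N_0^r(t)|:\ |X^r(t)|\le L\}=o_P(1).
\]
\end{lemma}

\begin{proof}
The first claim is the functional central limit theorem for renewal processes,
applied to each $S_j$ and to the arrivals on each holding interval. The time changes
$r^{-2}T_j^r(r^2\cdot)$ are uniformly Lipschitz, which gives $C$-tightness. By
\eqref{e:dyn}, they differ from $\int_0^t\rho_j(\alpha)\,ds$ by $O_P(1/r)$ at the
times when $|X^r(t)|\le L$. The last claim now follows from the asymptotic
equicontinuity of the centered and scaled $S_j$.
\end{proof}

\begin{lemma}\label{l:fluid}
Assume {\rm(P)}. Along a fluid path, $w$ is nondecreasing and $V$ is nonincreasing.
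The path converges to a point of the ray, uniformly over bounded initial states. A
path that starts on the ray is constant.
\end{lemma}

\begin{proof}
Where $x\ne0$ we have $\dot w=\ell\ge0$, $\dot V=\ell-D\le0$ and $\dot E=-D$. Let
$D_0(x)$ be the supremum over $u'$ of the bound in Lemma~\ref{l:alloc}(b). It is lower
semicontinuous and invariant under scaling. Off the ray, $\gamma$ is not parallel to
$n$. By (P) there is then $u'\in\cR-\rho$ with $\gamma\cdot u'>0$, and a small multiple
of $u'$ shows that $D_0(x)>0$.

Hence, for each $\varepsilon>0$, $D$ is bounded below by some $d_\varepsilon>0$ on
$\{x\ne0:E\ge\varepsilon V\}$. So $E(x(t))\le\varepsilon V(x(0))$ for
$t\ge V(x(0))/d_\varepsilon$. After time $t$, both $w$ and $V$ stay between
$n\cdot x(t)$ and $n\cdot x(t)+E(x(t))$. The claims follow.
\end{proof}

We argue by induction over the holding intervals. Let $[t_0,t_1]$ be one of them, cut
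at the horizon. The induction hypothesis is that $W^r(t_0-)$ is tight and
\begin{equation}\label{e:ind}
X^r(t_0)=W^r(t_0-)\,\xi(\alpha(t_0-))+o_P(1).
\end{equation}
For $t_0=0$ this is read as $X^r(0)=0$.

\begin{lemma}\label{l:ssc}
There are deterministic times $t_0^r\to t_0$ with $r(t_0^r-t_0)\to\infty$ for which the
following hold.
\begin{itemize}
\item[\rm(a)] On $[0,r(t_0^r-t_0)]$, the path $X^r(t_0+\cdot/r)$ is within $o_P(1)$ of
a fluid path that starts at $W^r(t_0-)\xi(\alpha(t_0-))$.
\item[\rm(b)] Fix $L$ and put $t_1^r=t_1\wedge\inf\{t\ge t_0^r:W^r(t)\ge L\}$. Then
$Z^r=o_P(1)$ on $[t_0^r,t_1^r]$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider nonnegative paths on an interval $[0,A]$ of the form
\[
x(t)=x_0+e(t)+\int_0^t(\rho-c)\,ds,\qquad c(s)\in\cA(x(s)),
\]
with $x_0$ in a bounded set. As $\sup|e|\to0$, their distance from the set of fluid
paths starting at $x_0$ tends to zero, provided $x_0$ is fixed. Indeed, by the
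Arzel\`a--Ascoli theorem any such sequence has a subsequence along which $x$ converges
uniformly and $c$ converges weakly. The relation $c\in\cA(x)$ passes to such limits
for a bounded map with closed graph and convex values \cite[Section 1.4]{ac}. If $x_0$
varies, the same argument gives a fluid path starting at the limit of $x_0$. If $x_0$
varies along one ray, this path can be made to start exactly at $x_0$, with an error
tending to zero. To see this, use the scaling $x\mapsto ax(\cdot/a)$ when the limit of
$x_0$ is nonzero, and the monotonicity of $V$ when it is zero.

By \eqref{e:dyn} and Lemma~\ref{l:noise}, the paths $X^r(t+\cdot/r)$ have the above
form with $e=o_P(1)$, uniformly in $t$. With \eqref{e:ind}, this gives the
approximation in (a) on each fixed $[0,A]$. It then holds on $[0,A_r]$ for some slowly
increasing $A_r\to\infty$. Put $t_0^r=t_0+A_r/r$.

By (a) and the definition of $t_1^r$, we have $X^r=O_P(1)$ on $[t_0,t_1^r]$. For
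$t\in[t_0^r,t_1^r]$, approximate $X^r$ on $[t-A/r,t]$ by a fluid path. Taking $A$ large
and using Lemma~\ref{l:fluid} proves (b).
\end{proof}

Since $dW^r=n\cdot dN^r+dY^r$ and $W^r\ge0$, we also have
\begin{equation}\label{e:Ybd}
\int_{t_0^r}^{t_1^r}r\ell\,ds=Y^r(t_1^r)-Y^r(t_0^r)=O_P(1).
\end{equation}

\subsection{A Key Lemma on Finer Spatial Scales}\label{ss:key}

Along the path of the system, write
\[
\cG^r\varphi=\tfrac12\tr\big(\Gamma\nabla^2\varphi(X^r)\big)-r\nabla\varphi(X^r)\cdot u,
\qquad u=c^r-\rho .
\]

\begin{lemma}\label{l:key}
Let $\varphi^r$ be $C^3$ functions on a fixed tube $\{x\in\R^J:|z|\le\varepsilon\}$
that vanish unless $w$ lies in a fixed compact subset of $(0,\infty)$. Suppose that
\[
\sup|\nabla^2\varphi^r|=O(1),\qquad \sup|\nabla^3\varphi^r|=o(r),
\]
and that $\varphi^r$ and $\nabla\varphi^r$ tend to zero uniformly on the ray. Then
$\int_{t_0^r}^t\cG^r\varphi^r\,ds=o_P(1)$ for $t\in[t_0^r,t_1^r]$.
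\end{lemma}

\begin{proof}
\emph{Step 1: residual times.} There are $2J$ streams of events, namely the arrivals and
the departures of each queue. Give them the speeds $\iota=\lambda_j^r$ and
$\iota=\mu_jc_j^r$, respectively. At each of its events, a stream draws its next
interarrival time or packet length, normalized to a variable $U$ of mean one. The
residual $R$ of this variable decreases at rate $r^2\iota$, and the next event occurs
when it reaches zero. Simultaneous events are processed one at a time. The time and
type of an event, and the state just before it, are determined by earlier draws, and the
new draw is independent of those.

With probability tending to one, each stream uses at most its first $Cr^2$ variables.
Because their second moments are finite,
\begin{equation}\label{e:res}
\sup R=o_P(r),\qquad \int R\,\iota\,ds\le r^{-2}\sum_kU_k^2=O_P(1).
\end{equation}
Define $\tilde X_j=X_j^r+(R_j^{\rm dep}-R_j^{\rm arr})/(r\mu_j)$. Then
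$\tilde X-X^r=o_P(1)$. Between events $d\tilde X=(\theta^r-ru)\,dt$. At an event of
queue $j$, $\tilde X_j$ jumps by the centered amount $\pm(U-1)/(r\mu_j)$. The total
variation of $\tilde X$ is $O_P(r)$.

By Lemma~\ref{l:ssc}, $X^r$ and $\tilde X$ stay in the tube with probability tending to
one, and $\varphi^r(\tilde X)$ and $\nabla\varphi^r(\tilde X)$ are $o_P(1)$. Enlarge the
compact set in the statement slightly, and let $I$ be the set of times at which $W^r$
lies in it. Only these times contribute to the integrals below. By
Lemma~\ref{l:alloc}(c), $u=o_P(1)$ on $I$. Hence all speeds are bounded below on $I$, and
\eqref{e:res} gives
\begin{equation}\label{e:resI}
\int_IR\,ds=O_P(1)\qquad\text{for every stream.}
\end{equation}

\emph{Step 2: first-order terms.} Expand $\varphi^r(\tilde X)$ from $t_0^r$ to $t$, using
Taylor's formula at the jumps. The endpoint values and the term containing $\theta^r$ are
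$o_P(1)$. The first-order jump terms form a martingale in the event index. It has $O(r^2)$
terms, with coefficients $o_P(1)$ and jumps of variance $O(r^{-2})$. After truncating the
coefficients, Doob's inequality shows that it is $o_P(1)$. The Taylor remainders sum to at
most
\[
Cr^{-2}\sum_k(U_k-1)^2\min\{1,\,o(1)|U_k-1|\}=o_P(1).
\]
Replacing $\tilde X$ by $X^r$ in $\int r\nabla\varphi^r\cdot u\,ds$ costs at most
$C\sup_I|u|$ times the integrals \eqref{e:resI}, which is $o_P(1)$. Thus
\begin{equation}\label{e:ito}
\int_{t_0^r}^tr\nabla\varphi^r(X^r)\cdot u\,ds
=\sum_{\rm streams}\frac1{2\mu_j^2r^2}\sum_kh_k(U_k-1)^2+o_P(1).
\end{equation}
Here $j$ is the queue of the stream, $h=\partial_{jj}\varphi^r(\tilde X)$, and $h_k$ is the
value of $h$ just before the $k$th event of the stream in $(t_0^r,t]$.

\emph{Step 3: second-order terms.} Fix a stream and let $\varsigma^2={\rm Var}\,U$. The
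variables $(U_k-1)^2-\varsigma^2U_k$ are i.i.d., integrable and centered. Split each into
a bounded centered part and a part of small $L^1$ norm. The $h_k$ are bounded and
predictable, so Doob's inequality applied to the bounded part gives
\[
r^{-2}\sum_kh_k(U_k-1)^2=\varsigma^2r^{-2}\sum_kh_kU_k+o_P(1).
\]
Now $r^{-2}U_k$ is the integral of $\iota$ between the $k$th event and the next. Let
$\Delta_k$ be the variation of $\tilde X$ from just before the first of these two events
to just before the second. Then $\sum_k\Delta_k=O_P(r)$. For every fixed $A$,
\begin{align*}
\Big|r^{-2}\sum_kh_kU_k-\int_{t_0^r}^th\,\iota\,ds\Big|
&\le r^{-2}\sum_kU_k\min\{C,\,o(r)\Delta_k\}+o_P(1)\\
&\le Cr^{-2}\sum_kU_k1_{\{U_k>A\}}+o_P(1).
\end{align*}
The incomplete cycles at the two ends are included in the first $o_P(1)$. By the law of
large numbers, letting $A\to\infty$ shows that the left side is $o_P(1)$.

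Finally, $\iota=\mu_j\rho_j+o_P(1)$ on $I$. Also $|h-\partial_{jj}\varphi^r(X^r)|$ is at
most $o(1)$ times the sum of the residuals, so its integral is $o_P(1)$ by
\eqref{e:resI}. The two streams of queue $j$ therefore contribute
$\frac12\Gamma_{jj}\int\partial_{jj}\varphi^r(X^r)\,ds+o_P(1)$ to \eqref{e:ito}.
\end{proof}

\subsection{Averaging the Lost Capacity}\label{ss:avg}

\begin{lemma}\label{l:avg}
Let $0\le\chi\in C_c^\infty(0,\infty)$. Uniformly for $t\in[t_0^r,t_1^r]$,
\begin{equation}\label{e:diss}
\int_{t_0^r}^t\chi(W^r)\Big(rW^rD-\frac p2\sigma_\perp^2\Big)ds=o_P(1).
\end{equation}
If the state is flat or regular, then for each fixed $t>t_0$,
\begin{equation}\label{e:loss}
\int_{t_0^r}^{t\wedge t_1^r}\chi(W^r)\,(rW^r\ell-b)\,ds=o_P(1).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:key} to $\varphi=\chi(w)wE(x)$. By \eqref{e:taylor}, on the ray
$\frac12\tr(\Gamma\nabla^2\varphi)=\frac p2\sigma_\perp^2\chi(w)$. Moreover
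\[
r\nabla\varphi\cdot u=\chi(w)\,rwD-(w\chi)'\,E\,r\ell .
\]
The last term has integral $o_P(1)$, by \eqref{e:Ybd} and $E(X^r)=o_P(1)$. This proves
\eqref{e:diss}.

In a flat state $\ell=0$ for small $y$, so \eqref{e:loss} is immediate. In a regular state
put
\[
a=p(rw)^{1/m'}/w,\qquad \eta=az=(rw)^{1/m'}y .
\]
On the support of $\chi$ we have $a\to\infty$ and $a=o(r)$. Define a random measure on
$\T$, of bounded mass, by
\[
\nu^r=\int_{t_0^r}^{t\wedge t_1^r}\chi(W^r(s))\,\delta_{\eta(s)}\,ds .
\]
For $\phi\in C_c^\infty(\T)$ take $\varphi^r=\chi(w)a^{-2}\phi(az)$. Each derivative in
$z$ costs a factor $O(a)$, and each derivative in $w$ costs a factor $O(1)$. So
Lemma~\ref{l:key} applies. By Lemma~\ref{l:alloc}(d), $rv/a=G(\eta)/p+o(1)$ on the support
of $\varphi^r$. Hence
\[
\cG^r\varphi^r=p^{-1}\chi(W^r)\cL\phi(\eta)+o(1)(1+r\ell),
\]
and \eqref{e:Ybd} gives
\begin{equation}\label{e:nu1}
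\int\cL\phi\,d\nu^r=o_P(1).
\end{equation}
When $\chi(W^r)>0$, Lemmas~\ref{l:alloc}(d) and \ref{l:ssc} also give
\begin{equation}\label{e:scaled}
rW^rD=\langle\eta,G(\eta)\rangle+o_P(1)|\eta|^{m'},\qquad
rW^r\ell=f_0(G(\eta))+o_P(1)|\eta|^{m'} .
\end{equation}
Since $\langle\eta,G(\eta)\rangle$ is comparable to $|\eta|^{m'}$, \eqref{e:diss} yields
\begin{equation}\label{e:nu2}
\int\langle\eta,G(\eta)\rangle\,d\nu^r=\frac p2\sigma_\perp^2\,\nu^r(\T)+o_P(1).
\end{equation}

Any subsequence has a further subsequence along which the errors in
\eqref{e:nu1}--\eqref{e:nu2} tend to zero almost surely, for a countable dense family of
$\phi$. Fix such a sample point. By \eqref{e:nu2}, the measures $\nu^r$ are tight. By
\eqref{e:nu1} and Lemma~\ref{l:pi}, each weak limit $\nu$ equals $\nu(\T)\pi$. By
\eqref{e:nu2} and \eqref{e:moment}, the integral of $\langle\eta,G\rangle$ converges to
its integral under $\nu$. So $|\eta|^{m'}$ is uniformly integrable along the convergent
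subsequence. Since $f_0(G(\eta))\le C|\eta|^{m'}$, we obtain
$\int f_0(G)\,d\nu^r-b\,\nu^r(\T)\to0$. Together with \eqref{e:scaled}, this is
\eqref{e:loss}.
\end{proof}

\subsection{Completion of the Proof}\label{ss:end}

{\bf Part A.} Fix $\varepsilon>0$ and $t_0^r\le s\le t\le t_1^r$. Let $s'$ be the supremum
of the times in $[s,t]$ at which $W^r\le\varepsilon$, with $s'=s$ if there are none. The
workload equation gives
\[
Y^r(s')-Y^r(s)\le\varepsilon+\osc(n\cdot N^r,[s,t])+O(1/r).
\]
On $(s',t]$ use $\ell\le D$ and \eqref{e:diss}, with $\chi\le1$ and $\chi=1$ on
$[\varepsilon,L]$. We get, uniformly in $s$ and $t$,
\begin{equation}\label{e:mod}
Y^r(t)-Y^r(s)\le\varepsilon+\osc(n\cdot N^r,[s,t])
+\frac{p\sigma_\perp^2}{2\varepsilon}(t-s)+o_P(1).
\end{equation}
Only the last term depends on $L$, and $W^r(t_0^r)$ is tight by Lemma~\ref{l:ssc}(a).
Taking $\varepsilon=1$ and $s=t_0^r$ shows that
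\[
\lim_{L\to\infty}\limsup_{r\to\infty}P(t_1^r<t_1)=0 .
\]
So $t_1^r$ may be replaced by $t_1$ in all the lemmas above. In particular \eqref{e:ind}
holds at $t_1$, which continues the induction.

Taking $\varepsilon$ small in \eqref{e:mod} shows that $Y^r(\cdot\vee t_0^r)-Y^r(t_0^r)$
and $W^r(\cdot\vee t_0^r)$ are $C$-tight on $[t_0,t_1]$. Pass to a subsequence along which
they converge, jointly with $N_0^r$ and for all holding intervals. Lemma~\ref{l:noise}
gives the equation in \eqref{e:limit}, and Lemma~\ref{l:ssc}(b) gives the limit of $X^r$.
Integrals against $dY^r$ converge, since the integrators are monotone and both they and the
integrands converge uniformly to continuous limits. So \eqref{e:diss} and $\ell\le D$ give
\[
\chi(\hat W)\hat W\,d\hat Y\le\frac p2\sigma_\perp^2\,\chi(\hat W)\,dt .
\]
Letting $\chi\uparrow1_{(0,\infty)}$ proves \eqref{e:limit}. Lemmas~\ref{l:fluid} and
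\ref{l:ssc}(a) give \eqref{e:jump}. If the $\xi(i)$ are parallel, the fluid paths in
Lemma~\ref{l:ssc}(a) are constant, so the convergence is uniform across the switches.

\smallskip\noindent{\bf Part B.} In the same way, \eqref{e:loss} gives
$\hat W\,d\hat Y=b\,1_{\{\hat W>0\}}dt$. Since $\hat Y$ is nondecreasing,
\[
\hat W(t)\ge\sup_{t_0\le s\le t}n\cdot(N(t)-N(s)).
\]
The right side is almost surely positive for each $t>t_0$. So the zero set of $\hat W$
has Lebesgue measure zero, and \eqref{e:bessel} follows.

Let $(W,Y)$ and $(W',Y')$ be two solutions on a holding interval, with the same initial
value and the same path $N$. Where $W>W'$, we have
$W\,dY=b\,dt=W'\,dY'\le W\,dY'$. So $W-W'$ cannot increase while it is positive, and by
symmetry $W=W'$. Determinate transitions fix the initial value on the next interval.
Hence $\hat W$ is a measurable functional of $N$, all subsequential limits have the same
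law, and the whole sequence converges. \qed

\section{Proof of Theorem~\ref{t:opt}}\label{s:p2}

We first prove the lower bound and the necessity of (P), and then analyze the tracking
policy. The main step is Lemma~\ref{l:loss}, which finds lost capacity without any
regularity of the boundary.

\subsection{The Lower Bound and the Necessity of Pooling}

With a common normal, $W^r=n\cdot N^r+Y^r\ge0$ and $Y^r$ is nondecreasing. Hence
$W^r\ge\Phi(n\cdot N^r)$. If $W^r(t)<W_*^r(t)$, then for all $s\le t$,
\[
W^r(s)\le W_*^r(t)+2\sup|n\cdot N^r|=O_P(1).
\]
By Lemma~\ref{l:noise}, $N^r-N_0^r=o_P(1)$ on $[0,t]$, uniformly over such $t$. Thus
$W^r\ge W_*^r-o_P(1)$.

Suppose that in state $i$ there is an outer normal $n'$ that is not parallel to $n$. Work
on the event that $\alpha=i$ on $[0,1]$, which has positive probability. Since $n>0$,
\eqref{e:dyn} gives
\[
CW^r(1)\ge n'\cdot X^r(1)\ge n'\cdot N^r(1).
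\]
Under asymptotically optimal policies, it follows that $CW_*(1)\ge n'\cdot N(1)$ almost
surely on this event. Choose $h$ with $n\cdot h=0$ and $n'\cdot h=1$. The matrix $\Gamma$
is nonsingular, so $N$ lies in any given uniform neighborhood of $t\mapsto th$ with
positive probability. Then $W_*(1)$ is near $0$ and $n'\cdot N(1)$ is near $1$, which is
a contradiction.

\subsection{The Tracking Policy}

Condition on $\alpha$, and let $[t_0,t_1]$ be a holding interval with $X^r(t_0)$ tight.
Under \eqref{e:track},
\[
dX^r=dN^r-r\big(v-M(\delta_r)\xi\big)dt+dI^r,\qquad
dY^r=rM(\delta_r)\,dt+n\cdot dI^r,
\]
where $I_j^r$ is continuous and nondecreasing, and grows only when $X_j^r=0$.

If $Z_j^r>0$, then queue $j$ is nonempty and some other coordinate of $Z^r$ is negative.
So, for a constant $\varepsilon_0>0$,
\[
dZ_j^r\le d(\Pi N^r)_j-\varepsilon_0r\delta_r\,dt\qquad\text{while }Z_j^r>0 .
\]
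Integrate this from the last time at which $Z_j^r\le0$, or from $t_0$ if there is none.
Since $N^r$ is $C$-tight and $r\delta_r\to\infty$, we get $(Z_j^r)^+=o_P(1)$ outside the
initial layer $[t_0,t_0+(r\delta_r)^{-1/2}]$. As $n\cdot Z^r=0$, also $Z^r=o_P(1)$ outside
the layer.

Fix $\varepsilon>0$. We claim that $Y^r(t)-Y^r(s)=o_P(1)$, uniformly over the intervals
$(s,t)\subset[t_0,t_1]$ on which $W^r>\varepsilon$. Since $rM(\delta_r)\to0$, only $I^r$
has to be bounded. Outside the layer, with probability tending to one, no queue is empty
while $W^r>\varepsilon$.

Now let $(s,t)$ lie in the layer, where $N^r$ has oscillation $o_P(1)$. While
$Z_j^r\le0$ we have $v_j\le0$, so $X_j^r-N_j^r-I_j^r$ is nondecreasing. While $Z_j^r>0$ we
have $X_j^r>\varepsilon\xi_j$. Hence, with probability tending to one, queue $j$ cannot
empty in $(s,t)$ after a time in $(s,t)$ at which $Z_j^r>0$. So if $X_j^r(t')=0$ for some
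$t'\in(s,t)$, then $Z_j^r\le0$ on $(s,t')$, and
\[
I_j^r(t')-I_j^r(s)\le N_j^r(s)-N_j^r(t')=o_P(1).
\]
This proves the claim.

Apply the claim on this and all earlier holding intervals, starting from the last time
before $t$ at which $W^r\le\varepsilon$. We obtain
$W^r\le\Phi(n\cdot N^r)+\varepsilon+o_P(1)$ on $[0,t_1]$. In particular $X^r(t_1)$ is
tight, which continues the induction. Lemma~\ref{l:noise} and the lower bound now give
$W^r-W_*^r=o_P(1)$. A fixed $t>0$ is almost surely not a switching time, so $Z^r(t)\to0$
in probability. This proves Part A.

\subsection{Curvature Forces a Loss}

\begin{lemma}\label{l:loss}
Use the policy \eqref{e:policy}, and condition on a path of $\alpha$ that stays on $[0,1]$
in a state satisfying {\rm(P)} and {\rm(U)}. Suppose that
$\limsup_{s\downarrow0}M(s)/s^m>0$, where either $m=2$, or $m\ge2$ and the $\Psi_j$ are
linear. Let $0\le\chi\in C_c^\infty(1,2)$. Then there are $\varepsilon_*>0$ and a
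subsequence, neither depending on the path, along which
\[
\int_0^1\chi(W^r)\,dY^r\ge\varepsilon_*\int_0^1\chi(W^r)\,dt-o_P(1).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: choice of scales.} We use the classical construction of P\'olya peaks. Fix
a small $\bar s>0$, and take $s_k'\to0$ with $M(s_k')\ge\varepsilon_0(s_k')^m$. Let $s_k$
maximize $M(s)/s^{m+1}$ over $[s_k',\bar s]$. The maximum is at least
$\varepsilon_0/s_k'$, so $s_k\to0$. With $s=s_k$,
\begin{equation}\label{e:peak}
M(s)\ge\varepsilon_0s^m,\qquad M(As)\le A^{m+1}M(s)\quad(1\le A\le\bar s/s).
\end{equation}
Take $r=\lceil1/M(s)\rceil$ and $a=rs$. Then $1\le rM(s)\le2$ for large $k$, and
$a=o(r)$. By (P), $a\to\infty$.

Let $e\in\T$ be a unit vector with $f(se)=M(s)$. We work in a thin tube around the ray
with $1\le w\le2$, and put
\[
\zeta=a\langle e,z\rangle,\qquad \omega=a\sqrt{E(x)} .
\]
By \eqref{e:taylor}, $|\zeta|\le C_0\omega$. No constant below depends on $r$.

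\emph{Step 2: two drift bounds.} The point $se$ maximizes $f$ over the ball of radius
$s$, so any subgradient of $f$ at $se$ has the form $\lambda e$. Since $f(0)=0$, we have
$\lambda\ge M(s)/s$. Hence $f(v)\ge M(s)\langle e,v\rangle/s$ whenever
$\langle e,v\rangle\ge s$. As $\ell=f(v)$, in all cases
\begin{equation}\label{e:d1}
r\langle e,v\rangle/a=\langle e,v\rangle/s\le1+r\ell .
\end{equation}

Next fix $A\ge1$, and apply Lemma~\ref{l:alloc}(b) with $v'=As\,z/|z|$ and
$u'=v'-f(v')\xi$. Convexity of $E$ gives $\gamma\cdot z=\nabla E\cdot z\ge E$. Hence
$r\gamma\cdot v'\ge2\varepsilon_1A\omega$, with $\varepsilon_1>0$ independent of $A$. By
\eqref{e:peak}, $rf(v')\le2A^{m+1}$. The terms $rk_j(u_j')$ vanish for linear utilities.
For $m=2$ they are at most $CrA^2s^2\le2CA^2/\varepsilon_0$. So, for large $r$,
\begin{equation}\label{e:d2}
rD\ge2\varepsilon_1A\omega-C_A .
\end{equation}
In words, the drift that restores $\zeta$ is bounded unless capacity is lost, while the
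drift that restores $\omega$ becomes arbitrarily strong for large $\omega$. Since
$\omega$ controls $\zeta$, capacity must be lost. The next step proves this.

\emph{Step 3: a test function.} Let $\phi_1,\phi_2$ be smooth nondecreasing functions that
vanish at $0$ and have bounded derivatives of orders one to three. Let $\phi_1$ be convex
with $\phi_1'\le1$, and let $\phi_2$ vanish on $[0,\frac12]$. Put
\[
\varphi^r=\chi(w)\,a^{-2}\big(\phi_1(\zeta)-\phi_2(\omega)\big).
\]
The $k$th derivatives of $\sqrt E$ are $O(|z|^{1-k})$ for $k\le3$. So
$\nabla^k\varphi^r=O(a^{k-2})$ for $k=1,2,3$, and $\varphi^r=0$ on the ray. Thus
Lemma~\ref{l:key} applies. By \eqref{e:d1}, \eqref{e:d2} and the positive definiteness of
$\Gamma_\perp$,
\begin{equation}\label{e:gen}
\cG^r\varphi^r\ge\chi(W^r)\,(H_1+H_2-r\ell)-O(1/a)(1+r\ell),
\end{equation}
where
\[
H_1=\varepsilon_2\phi_1''(\zeta)-\phi_1'(\zeta),\qquad
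H_2=\Big(\varepsilon_1A-\frac{C_A'}\omega\Big)\phi_2'(\omega)-C_1|\phi_2''(\omega)| .
\]
The constants $\varepsilon_2>0$ and $C_1$ do not depend on $A$, and none of the constants
in $H_1,H_2$ depends on $\phi_1,\phi_2$.

Let $\mathsf s(t)=1/(1+e^{-t})$ and $\vartheta=4/\varepsilon_2$. Let $\chi_0$ be smooth and
nondecreasing, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Choose $A$ with
$\varepsilon_1A\ge2\vartheta C_0C_1+5$, and put $\omega_0=\max\{1,C_A'\}$. For
$L>C_0\omega_0$ take
\[
\phi_1'(\zeta)=\mathsf s\big(\vartheta(\zeta-L)\big),\qquad
\phi_2'(\omega)=\chi_0(\omega)\,\mathsf s\big(2\vartheta(C_0\omega-L)\big).
\]
Then $H_1=\phi_1'(3-4\phi_1')$. So $H_1\ge-1$ everywhere, and $H_1\ge\phi_1'$ for
$\zeta\le L$. Also $H_2\ge4\phi_2'$ for $\omega\ge\omega_0$. There are three cases.
\begin{itemize}
\item If $\omega\ge L/C_0$, then $\phi_2'\ge\frac12$, so $H_1+H_2\ge1$.
\item If $\omega_0\le\omega<L/C_0$, then $|\zeta|\le L$, so
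$H_1+H_2\ge\mathsf s(-2\vartheta L)$.
\item If $\omega<\omega_0$, then
$H_1+H_2\ge\varepsilon_3e^{-\vartheta L}-C_2e^{-2\vartheta L}$, with $\varepsilon_3>0$ and
$C_2$ independent of $L$.
\end{itemize}
For one sufficiently large $L$ we therefore have $H_1+H_2\ge\varepsilon_*>0$ throughout.
Integrate \eqref{e:gen}, and use Lemma~\ref{l:key} and \eqref{e:Ybd}. The stopping at
$t_1^r$ was removed in Subsection~\ref{ss:end}. The interval $[0,t_0^r]$ does not
contribute, because $W^r=o_P(1)$ there.
\end{proof}

\subsection{Proof of Parts B and C}

Suppose that the policy \eqref{e:policy} is asymptotically optimal. By Part A, (P) holds.
By Lemma~\ref{l:noise}, $(W^r,Y^r)\Rightarrow(W_*,Y_*)$ jointly with $\alpha$, where
$Y_*=W_*-n\cdot N$ grows only when $W_*=0$. Let $\chi\not\equiv0$ be as in
Lemma~\ref{l:loss}. Then $\int_0^1\chi(W_*)\,dY_*=0$. On the event that $\alpha=i$ on
$[0,1]$, however, $\int_0^1\chi(W_*)\,dt>0$ with positive probability. So the hypothesis
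on $M$ in Lemma~\ref{l:loss} fails in every state. This proves Part C and the necessity of
\eqref{e:zero}.

Along a subsequence, optimality holds conditionally on almost every path of $\alpha$. Then
$\hat W=W_*$ in Theorem~\ref{t:limit}. The process $W_*$ is continuous, and it is almost
surely positive at each switching time. So \eqref{e:jump} forces $\kappa_{il}=1$.

Conversely, assume \eqref{e:zero} and $\kappa_{il}=1$ for all transitions. Since all $K_j$
are positive, every state is regular of order $2$ with $f_0=0$, and so $b=0$.
Theorem~\ref{t:limit} gives $\hat W=\Phi(n\cdot N)$. Along the fluid paths of
Lemma~\ref{l:ssc}(a), the workload is monotone and its limit equals its initial value, so
it is constant. Hence $(N_0^r,W^r)\Rightarrow(N,\Phi(n\cdot N))$ uniformly on all compact
sets. By continuity of $\Phi$, $W^r-W_*^r\to0$ in probability. \qed

\section{Proofs of Lemmas~\ref{l:reg}--\ref{l:det}}\label{s:p3}

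\subsection{Proof of Lemma~\ref{l:reg}}

All $K_j$ are positive, so $F$ is strictly convex whenever $f_0$ exists with $m=2$. By
Alexandrov's theorem, the boundary of a convex body has a second-order Taylor expansion at
almost every point \cite{sch}. This gives the first claim.

For the second, the gradient of each constraint that is active at $\rho$ is an outer
normal. By (P) it is a positive multiple of $n$. By the implicit function theorem, the
constraint reads $a\ge f_k(v)$ near $\rho$, where $f_k$ is $C^2$, $f_k(0)=0$ and
$\nabla f_k(0)=0$. Hence $f=\max_kf_k$ near $0$, and
$f_0(v)=\max_k\frac12\langle v,\nabla^2f_k(0)v\rangle$. \qed

\subsection{Proof of Lemma~\ref{l:b}}

The map $G$ is continuous. It is onto, because $F$ has a subgradient at every point. Since
$\pi$ has a positive density, the first claim follows from \eqref{e:b}. If $F=\lambda f_0$,
then $f_0(G)=\langle\eta,G\rangle/(m\lambda)$, and \eqref{e:moment} gives the second claim.

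In the quadratic case $G(\eta)=A^{-1}\eta$. So $\pi$ is the centered Gaussian law whose
covariance $\Sigma$ solves $A^{-1}\Sigma+\Sigma A^{-1}=p\Gamma_\perp$. The covariance of
$G(\eta)$ is $S=A^{-1}\Sigma A^{-1}$, and the formula follows. \qed

\subsection{Proof of Lemma~\ref{l:det}}

Case (a) is part of Lemma~\ref{l:fluid}. In case (b), let $x,x'$ be fluid paths with rates
$c,c'$. Adding the two optimality inequalities gives
$\sum_j\Psi_j'\,(x_j-x_j')(c_j-c_j')\ge0$. So $\sum_j\Psi_j'\,(x_j-x_j')^2$ is
nonincreasing, and the fluid path is unique.

In case (c), let $x,x'$ lie in a compact subset of the open orthant, with maximizers
$c,c'$. The first-order condition $\sum_jx_j^p\Psi_j'(c_j)(\rho_j-c_j)\le0$ shows that the
numbers $\Psi_j'(c_j)$ are bounded, and likewise for $c'$. Adding the first-order
conditions that compare $c$ and $c'$ gives, for some $\varepsilon>0$,
\[
\varepsilon|c-c'|^2\le\sum_j\big(x_j^p-(x_j')^p\big)\Psi_j'(c_j)(c_j-c_j')
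\le C|x-x'|\,|c-c'| .
\]
The fluid equation is thus locally Lipschitz in the open orthant. A path that stays there
is the only path with its initial state.

Finally let $J=2$. If $x_1/\xi_1<x_2/\xi_2$, then $\gamma_1/n_1<\gamma_2/n_2$. Together with
$\gamma\cdot u\ge0\ge n\cdot u$, this gives $\dot x_1=-u_1\ge0$. So, by symmetry,
$\min_jx_j/\xi_j$ does not decrease off the ray. On the ray the path is constant. Hence a
path from $\xi(i)>0$ stays in the open orthant. \qed

\end{document}
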